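\documentclass{amsart}
\usepackage{amssymb}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lat}[1]{\langle #1\rangle}

\title[Stable Nielsen realization for involutions]{Involutions and the stable Nielsen realization problem for simply-connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which symmetries of the intersection form of a closed simply-connected smooth 4-manifold are induced by a smooth involution with an isolated fixed point, after adding copies of $S^{2}\times S^{2}$ on whose homology the action is trivial.
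In particular, a diffeomorphism that acts on homology as an involution with odd invariant lattice is stably isotopic to a smooth involution.
Thus one blow-up removes every stable obstruction to Nielsen realization in order 2.
We also show that every unimodular lattice is an intersection form with local coefficients of a closed smooth 4-manifold, and we prove a stable $h$-cobordism theorem for involutions.
The main ingredient is an equivariant surgery along the crosscaps of a non-orientable surface, which serves as a smooth Whitney trick.
\end{abstract}

\maketitle

\section{Main results}
\label{section: main results}

Throughout, manifolds are smooth and oriented, and an {\it involution} of a manifold is an orientation-preserving diffeomorphism of order 2.

The {\it Nielsen realization problem} for a manifold $X$ is to decide which finite subgroups of $\pi_{0}(\Diff(X))$ lift to $\Diff(X)$.
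For closed surfaces they all do \cite{Ker83}.
For simply-connected 4-manifolds, the first counterexamples were found on $K3$ by Baraglia--Konno \cite{BK23} and Farb--Looijenga \cite{FL24}.
Konno \cite{Ko24} then proved that the Dehn twist about a $(\pm2)$-sphere in a spin 4-manifold of non-zero signature is not homotopic to a diffeomorphism of finite order.
Further obstructions are given in \cite{KMT24,AB23,Ba23,Pe26}.
Positive results, such as those in \cite{FL24,Lee23,LLR25,Pe26}, concern particular manifolds, and are obtained from geometric structures or from equivariant connected sums of known actions.

Konno's theorem has a feature that is rare in smooth 4-dimensional topology: it survives any number of stabilizations.
Set $X_{k}=X\#k(S^{2}\times S^{2})$.
An orientation-preserving diffeomorphism $f$ of $X$ can be isotoped to fix a disk, and then extends to a diffeomorphism $f\#\id$ of $X_{k}$.
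If $f$ is one of the Dehn twists above, then $f\#\id$ is not isotopic to an involution for any $k$.
This leads to the {\it stable} Nielsen realization problem: for which $f$ does $f\#\id$ eventually become isotopic to an involution?
The purpose of this paper is to answer this question outside the class of actions on homology to which Konno's method applies.

Put $H=H_{2}(X;\Z)$, and let $\varphi$ be an isometry of $H$ with $\varphi^{2}=1$.
We write $H_{\pm}=\{x\in H\mid \varphi x=\pm x\}$, and denote by $\sigma^{\varphi}(X)$ the signature of $H_{+}$.
Our first main result is:

\begin{theo}
\label{theo: main}
Let $X$ be a closed simply-connected 4-manifold and let $\varphi$ be an isometry of $H=H_{2}(X;\Z)$ with $\varphi^{2}=1$.
Then $\varphi\oplus\id$ is induced, for some $k$, by an involution of $X_{k}$ with at least one isolated fixed point if and only if one of the following holds:
\begin{itemize}
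\item[(A)] The lattice $H_{+}$ is odd.
\item[(B)] We have $H_{-}=(1-\varphi)H$ and $\sigma^{\varphi}(X)=\sigma(X)/2$, and $x\cdot\varphi x$ is even for all $x\in H$.
\end{itemize}
Moreover, if (A) or (B) holds and $f$ is an orientation-preserving diffeomorphism of $X$ inducing $\varphi$, then $f\#\id$ is smoothly isotopic to an involution of $X_{k}$ for all large $k$.
\end{theo}

Condition (A) holds automatically once a copy of $\pm\CP^{2}$ is added, so we obtain:

\begin{cor}
\label{cor: one blow-up}
Let $X$ be a closed simply-connected 4-manifold, and let $f$ be an orientation-preserving diffeomorphism of $X$ with $f_{\ast}^{2}=1$ on $H_{2}(X;\Z)$.
Then, for all large $k$, an extension of $f$ by the identity to $X\#(\pm\CP^{2})\#k(S^{2}\times S^{2})$ is smoothly isotopic to an involution.
\end{cor}

The obstructions in \cite{Ko24,KMT24} come from Kato's real version of Seiberg--Witten theory \cite{Ka22}.
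That theory needs a spin$^{c}$ structure that is conjugated by the involution, which exists exactly when $H_{+}$ is even, and it needs the absence of isolated fixed points.
By Theorem~\ref{theo: main}, this is not a limitation of the method: in all other cases there is no stable obstruction at all.
We do not settle the remaining case, where $H_{+}$ is even and (B) fails; see Subsection~\ref{subsection: remaining}.

Since stabilization does not change $H_{-}$, the main point in Theorem~\ref{theo: main} is to realize $H_{-}$ exactly.
This lattice is always {\it 2-elementary}, meaning that $2H_{-}^{\ast}\subset H_{-}$.
It may be definite, and one might then expect a restriction like Donaldson's diagonalization theorem.
There is none.
For a lattice $E$, let $E(2)$ denote $E$ with its form multiplied by 2.

\begin{theo}
\label{theo: lattices}
Every 2-elementary lattice $L$ is isometric to the anti-invariant lattice $H_{-}$ of an involution, with an isolated fixed point, of a closed simply-connected 4-manifold.
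If $L=E(2)$ with $E$ unimodular, the fixed-point set can be taken to consist of an even number of points.
\end{theo}

The case $E=-E_{8}$ is given by Nikulin's involution of $K3$, but Theorem~\ref{theo: lattices} applies equally to the Leech lattice or to a definite lattice whose only isometries are $\pm1$.
Earlier realization theorems of comparable generality, such as that of Edmonds and Ewing \cite{EE92}, use Freedman's theory and yield only locally linear actions.

Fr\o yshov \cite{Fr12} and Nakamura \cite{Na13} extended Donaldson's theorem to intersection forms with coefficients in a non-trivial local system $l$ with fiber $\Z$.
Each needs an additional hypothesis: the former on $b_{+}$ and torsion, the latter on $w_{1}(l)^{2}$.
Without such hypotheses nothing survives:

\begin{cor}
\label{cor: local coefficients}
Every unimodular lattice is isometric to the intersection form on $H_{2}(Y;l)/\mathrm{Tor}$ for some closed connected smooth 4-manifold $Y$ and some non-trivial local system $l$ with fiber $\Z$.
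\end{cor}

Our last result concerns uniqueness.
Let $r$ be the rotation of $S^{2}$ by $\pi$.
The involution $r\times r$ of $S^{2}\times S^{2}$ has four fixed points and acts trivially on homology.
We call the equivariant connected sum with $(S^{2}\times S^{2},r\times r)$ at an isolated fixed point a {\it trivial stabilization}.

\begin{theo}
\label{theo: h-cobordism}
Let $\iota$ and $\iota'$ be involutions of closed simply-connected 4-manifolds $Y$ and $Y'$, with finite non-empty fixed-point sets.
Suppose that they extend to a smooth involution of an $h$-cobordism, whose fixed-point set consists of arcs joining $Y$ to $Y'$.
Then $(Y,\iota)$ and $(Y',\iota')$ become equivariantly diffeomorphic after finitely many trivial stabilizations.
\end{theo}

Wall's argument \cite{Wa64b}, applied to the quotient, gives such a statement with pairs of copies of $S^{2}\times S^{2}$ that are exchanged by the involution.
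Those enlarge $H_{-}$, while trivial stabilizations do not.

All of these results rest on one observation (Proposition~\ref{prop: crosscap}).
It is classical that an embedded surface can be turned into a sphere by surgering the ambient 4-manifold along curves on its handles.
If this is done equivariantly, the curves come in pairs and $H_{-}$ grows.
However, the anti-invariant classes that we need are represented by surfaces whose quotient is {\it non-orientable}.
By Dyck's relation $T^{2}\#\RP^{2}\cong3\RP^{2}$, such a quotient is a sphere with crosscaps and no handles.
The core of a crosscap lifts to a single invariant circle, and surgery along it leaves $H_{-}$ unchanged.
Its only cost is two new isolated fixed points.

The paper is organized as follows.
Section~\ref{section: algebra} collects algebraic facts on involutions, and Section~\ref{section: surgery} introduces the surgery along crosscaps.
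Theorems~\ref{theo: lattices}, \ref{theo: main} and \ref{theo: h-cobordism} are proved in Sections~\ref{section: proof lattices}, \ref{section: proof main} and \ref{section: proof h-cobordism} respectively.
Section~\ref{section: remarks} contains an example and the questions left open.

\section{Involutions on unimodular lattices}
\label{section: algebra}

A {\it lattice} is a finitely generated free abelian group with a non-degenerate integral symmetric bilinear form.
We write $\lat{n}$ for the rank 1 lattice with a generator of square $n$, and $U$ for the hyperbolic plane.
The {\it discriminant group} $D(A)=A^{\ast}/A$ of a lattice $A$ carries a $\Q/\Z$-valued bilinear form and, if $A$ is even, a $\Q/2\Z$-valued quadratic form.
We use without comment that an odd indefinite unimodular lattice is a sum of copies of $\lat{\pm1}$, and that an even unimodular lattice of signature zero is a sum of copies of $U$.

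\subsection{Stable isometries}

The following lemma is well known \cite{Wa72,Du77,Ni79}.
We include the proof since we need to control the map on discriminant groups.

\begin{lem}
\label{lem: stable isometry}
Let $A,B$ be lattices and let $\theta:D(A)\to D(B)$ be an isometry of bilinear forms.
Then there are unimodular lattices $P,Q$ and an isometry $A\oplus P\to B\oplus Q$ inducing $\theta$.
If $A,B$ are even and $\theta$ preserves the quadratic forms, then $P,Q$ can be taken to be even.
\end{lem}

\begin{proof}
Let $P=\{(a,b)\in A^{\ast}\oplus B^{\ast}\mid\theta(\bar{a})=\bar{b}\}$, with the form $-a\cdot a'+b\cdot b'$.
This form is integral, and it is unimodular because $P$ contains $A\oplus B$ with index $|D(A)|$.
It is even under the last hypothesis.

The sublattice $\Delta=\{(a;a,0)\mid a\in A\}$ of $A\oplus P$ is isotropic.
Since $P\to A^{\ast}$ is onto, a basis of $\Delta$ has a dual system in $A\oplus P$.
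Together they span a unimodular sublattice $Q$, and $Q^{\perp}\cong\Delta^{\perp}/\Delta$.
Now $\Delta^{\perp}=\{(a;a,b)\mid a\in A,\ b\in B\}$, so $Q^{\perp}\cong B$.
Finally, $a\in A^{\ast}$ is congruent modulo $A\oplus P$ to $(a;a,b)$ with $\bar{b}=\theta(\bar{a})$.
This vector is orthogonal to $\Delta$, so its component in $(Q^{\perp})^{\ast}\cong B^{\ast}$ is $b$.
\end{proof}

\begin{lem}
\label{lem: standard form}
For every 2-elementary lattice $L$, there is an isometry
\[
L\oplus\lat{2}^{a}\oplus\lat{-2}^{b}\cong N\oplus\lat{2}^{a'}\oplus\lat{-2}^{b'},
\]
where $N$ is a sum of copies of $\lat{1}$ or a sum of copies of $U$.
If $L=E(2)$ with $E$ unimodular, we can take $N=0$.
\end{lem}

\begin{proof}
The operation $L\mapsto L^{\ast}(2)$ is an involution on isometry classes of 2-elementary lattices.
It respects orthogonal sums, and exchanges $\lat{\pm1}$ with $\lat{\pm2}$ and $U$ with $U(2)$.
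Put $M=L^{\ast}(2)$.
A non-degenerate symmetric bilinear form over $\Z/2$ has an orthonormal basis or a symplectic basis.
Hence $D(M)\cong D(M_{0})$, where $M_{0}$ is a sum of copies of $\lat{2}$ or a sum of copies of $U(2)$.
By Lemma~\ref{lem: stable isometry} we have $M\oplus P\cong M_{0}\oplus Q$.
After adding $\lat{1}\oplus\lat{-1}$ to both sides, $P$ and $Q$ are diagonal, and applying the operation again gives the claim.
If $L=E(2)$, then $M\cong E$ and $M_{0}=0$.
\end{proof}

\subsection{The anti-invariant lattice}

Let $H$ be a unimodular lattice with an isometry $\varphi$ such that $\varphi^{2}=1$.
Since $H_{\pm}$ is primitive, the orthogonal projection $H\to H_{\pm}^{\ast}$ is onto, that is,
\begin{align}
\label{eq: dual}
H_{\pm}^{\ast}=\tfrac{1}{2}(1\pm\varphi)H.
\end{align}
In particular $H_{-}$ is 2-elementary.
If $c(\varphi)$ denotes the dimension of the $\Z/2$-vector space $H_{-}/(1-\varphi)H$, then \eqref{eq: dual} gives
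\begin{align}
\label{eq: discriminant}
|D(H_{-})|=2^{\rank H_{-}-c(\varphi)}.
\end{align}
The rule $\frac{1}{2}(x+\varphi x)\mapsto\frac{1}{2}(x-\varphi x)$ defines an anti-isometry $\gamma:D(H_{+})\to D(H_{-})$, and
\[
H=\{(y,z)\in H_{+}^{\ast}\oplus H_{-}^{\ast}\mid\gamma(\bar{y})=\bar{z}\}.
\]

In the next lemma, the involutions act as the identity on all added summands.

\begin{lem}
\label{lem: determined by H-}
Let $(H,\varphi)$ and $(H',\varphi')$ be as above, and suppose that $H_{-}\cong H'_{-}$.
\begin{itemize}
\item[(i)] If $H_{+}$ is odd, there is an equivariant isometry $H\oplus U^{k}\cong H'\oplus\lat{1}^{a}\oplus\lat{-1}^{b}$ with $a,b\geq1$.
\item[(ii)] If both $\varphi$ and $\varphi'$ satisfy (B), there is an equivariant isometry $H\oplus U^{k}\cong H'\oplus U^{l}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix an isometry $\psi:H_{-}\to H'_{-}$, and apply Lemma~\ref{lem: stable isometry} to $\theta=(\gamma')^{-1}\psi\gamma:D(H_{+})\to D(H'_{+})$.
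The resulting isometry $H_{+}\oplus P\to H'_{+}\oplus Q$ glues with $\psi$ to an equivariant isometry $H\oplus P\cong H'\oplus Q$.

For (i), add $(-P)\oplus\lat{1}\oplus\lat{-1}$ to both sides.
Then $P$ becomes $(\lat{1}\oplus\lat{-1})^{k}$ and $Q$ becomes diagonal and indefinite.
So it suffices to show that $H\oplus\lat{1}\oplus\lat{-1}\cong H\oplus U$ equivariantly.
Let $e_{+},e_{-}$ generate the two added summands, and take $v\in H_{+}$ with $v^{2}$ odd.
The invariant vectors $e=e_{+}+e_{-}$ and $e_{+}+v-\frac{1}{2}(1+v^{2})e$ span a copy of $U$, whose orthogonal complement is equivariantly isometric to $e^{\perp}/e\cong H$.

For (ii), note that (B) makes $H_{+}$ even, and by \eqref{eq: dual} it makes $H_{-}$ even as well.
The squares of $\frac{1}{2}(x+\varphi x)$ and $\frac{1}{2}(x-\varphi x)$ differ by the even number $x\cdot\varphi x$.
Hence $\gamma$ preserves the quadratic forms.
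The same holds for $\gamma'$, and so for $\theta$, and we may take $P$ and $Q$ to be even.
By (B), the four lattices $H_{\pm},H'_{\pm}$ have the same signature, and thus $\sigma(P)=\sigma(Q)$.
Adding $-P$ to both sides completes the proof.
\end{proof}

\subsection{Fixed-point sets}

For an involution $\iota$ of a 4-manifold $X$, we also write $\iota$ for the induced map on homology, and $H_{\pm}(X)$ for its eigenlattices in $H_{2}(X;\Z)$.
The fixed-point set $X^{\iota}$ consists of isolated points and surfaces.

\begin{prop}
\label{prop: fixed set}
Let $\iota$ be an involution of a closed simply-connected 4-manifold $X$ with $X^{\iota}\neq\emptyset$.
\begin{itemize}
\item[(i)] We have $c(\iota)=\dim H_{1}(X^{\iota};\Z/2)$.
\item[(ii)] If $X^{\iota}$ is finite, then (B) holds.
\item[(iii)] If $H_{+}(X)$ is even and $\iota$ has an isolated fixed point, then $X^{\iota}$ is finite.
\end{itemize}
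\end{prop}

\begin{proof}
Part (i) is due to Edmonds \cite[Proposition~2.4]{Ed89}; note that $c(\iota)$ is the number of cyclotomic summands of $H_{2}(X;\Z)$.

For (ii), the first condition in (B) follows from (i).
The second follows from the $G$-signature theorem \cite{HZ74}, to which isolated fixed points of an involution do not contribute.
For the third, represent $x$ by a surface $S$ that misses $X^{\iota}$ and whose image in the quotient is in general position.
Then $S$ is transverse to $\iota S$, and $\iota$ acts freely on $S\cap\iota S$.

Part (iii) is the spin$^{c}$ version of the even/odd dichotomy of Atiyah and Bott \cite{AB68}.
Since $H_{+}$ is even, the homomorphism $x\mapsto x^{2}\bmod2$ factors through the free group $H/H_{+}$.
It therefore lifts to an integral functional vanishing on $H_{+}$, that is, to a characteristic vector in $H_{-}$.
The corresponding spin$^{c}$ structure is pulled back by $\iota$ to its conjugate.
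So, for an invariant metric, $\iota$ has a unitary antilinear lift $\tau$ to the spinor bundle that is compatible with Clifford multiplication.

The square $\tau^{2}$ is multiplication by a function $u:X\to S^{1}$, and $u\circ\iota=\bar{u}$ because $\tau$ commutes with $\tau^{2}$.
Write $u=e^{2\pi ih}$.
Then $h+h\circ\iota$ is a constant integer $n$, so that $u=(-1)^{n}$ at every fixed point.
On the other hand, at a fixed point we have $\tau=z\tilde{g}J$, where $z\in S^{1}$, $\tilde{g}\in\mathrm{Spin}(4)$ lifts $d\iota$, and $J$ is the quaternionic structure.
Hence $u=-\tilde{g}^{2}$ there.
This is $-1$ at an isolated fixed point and $+1$ on a fixed surface, so the two kinds of components cannot both occur.
\end{proof}

\section{Surgery along crosscaps}
\label{section: surgery}

In this section, $\iota$ is an involution of a closed simply-connected 4-manifold $X$ with $X^{\iota}\neq\emptyset$.

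\subsection{Surgery along invariant circles}

Let $e_{1},e_{2},e_{3}$ be the standard basis of $\R^{3}$, set $T=\diag(-1,1,-1)$, and let $\Z/2$ act on $\C\times\R^{3}$ by
\begin{align}
\label{eq: model}
(z,v)\mapsto(-z,Tv).
\end{align}
By an {\it invariant circle} we mean an $\iota$-invariant embedded circle in $X\setminus X^{\iota}$.
Its image in the quotient has trivial normal bundle, and the same is true for $S^{1}\times0$ in the model \eqref{eq: model}.
Hence its tubular neighborhood can be identified equivariantly with $S^{1}\times D^{3}$.
{\it Surgery} along the circle replaces $S^{1}\times D^{3}$ with $D^{2}\times S^{2}$, with the action \eqref{eq: model}.
This creates exactly two new fixed points, $(0,\pm e_{2})$, and both are isolated.

\begin{lem}
\label{lem: H- unchanged}
Let $X'$ be obtained from $X$ by surgery along $n$ disjoint invariant circles, and let $C$ be the exterior of the circles.
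Then $X'$ is simply-connected, and the inclusions induce isometries $H_{-}(X')\cong H_{-}(C)\cong H_{-}(X)$.
\end{lem}

\begin{proof}
By general position $C$ is simply-connected, and so is $X'$.
The pairs $(X,C)$ and $(X',C)$ give exact sequences
\[
0\to\Z^{n}\to H_{2}(C)\to H_{2}(X)\to0,\qquad
0\to H_{2}(C)\to H_{2}(X')\to\Z^{n}\to0.
\]
The two copies of $\Z^{n}$ are generated by the cells $\mathrm{pt}\times D^{3}$ and $D^{2}\times\mathrm{pt}$ respectively, so $\iota$ acts trivially on both.
It follows that $H_{-}(C)=H_{-}(X')$, and that $H_{-}(C)\to H_{-}(X)$ is an isometric embedding of finite index.
The fixed surfaces of $X$ and $X'$ are the same.
By Proposition~\ref{prop: fixed set}~(i) and \eqref{eq: discriminant}, the lattices $H_{-}(X')$ and $H_{-}(X)$ therefore have the same discriminant, and the index is 1.
\end{proof}

The next lemma is needed only for Theorem~\ref{theo: h-cobordism}.

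\begin{lem}
\label{lem: surgery is stabilization}
If $X^{\iota}$ is finite, then surgery along any invariant circle is a trivial stabilization.
\end{lem}

\begin{proof}
We first check that the result does not depend on the identification with $S^{1}\times D^{3}$.
Up to equivariant isotopy, two identifications differ by $(z,v)\mapsto(z^{\pm1},\pm g(z)v)$, where $g:S^{1}\to\SO(3)$ satisfies $g(-z)=Tg(z)T$.
If $g$ is constant, this map extends equivariantly over $D^{2}\times S^{2}$.
So it suffices to deform $g$ to a constant.
Let $R_{t}$ be the rotation by $t$ about $e_{2}$, so that $R_{\pi}=T$.
Sending $g$ to $t\mapsto R_{t}^{-1}g(e^{it})R_{t}$, $t\in[0,\pi]$, identifies the space of such maps $g$ with the free loop space of $\SO(3)$, which has two components.
The constants $g=1$ and $g=\diag(1,-1,-1)$ give the trivial loop and the non-trivial loop $R_{-2t}g$ respectively.
Hence each component contains a constant.

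Next, $(X\setminus X^{\iota})/\iota$ has fundamental group $\Z/2$, and every invariant circle descends to a loop representing the generator.
Homotopic circles in a 4-manifold are isotopic, so all invariant circles are equivariantly isotopic.
Write $X=X\#S^{4}$, where $S^{4}=\partial(D^{2}\times D^{3})$ has the action \eqref{eq: model} and the sum is taken at fixed points.
Surgery along $S^{1}\times0\subset S^{4}$ turns $S^{4}$ into the double of $D^{2}\times S^{2}$, which is $(S^{2}\times S^{2},r\times r)$.
\end{proof}

\subsection{Anti-invariant surfaces}

An {\it anti-invariant surface} is a compact oriented embedded surface $\Sigma\subset X\setminus X^{\iota}$ that is mapped to itself by $\iota$ with its orientation reversed.

A non-empty anti-invariant surface can always be made connected.
Indeed, join two of its components by a generic arc in $X\setminus X^{\iota}$, and attach an oriented tube along the arc together with the image of this tube under $\iota$.
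This reduces the number of components without changing the homology class or the normal Euler number.
The tubes can be chosen to miss any given surfaces that are disjoint from the interior of $\Sigma$.

\begin{lem}
\label{lem: representation}
For every $x\in H_{2}(X;\Z)$, the class $x-\iota x$ is represented by a closed anti-invariant surface.
\end{lem}

\begin{proof}
Let $\mathcal{L}$ be a Hermitian line bundle with $c_{1}(\mathcal{L})$ dual to $x$.
The bundle $\mathcal{M}=\mathcal{L}\otimes\iota^{\ast}\bar{\mathcal{L}}$ has $c_{1}$ dual to $x-\iota x$.
Exchanging the factors defines an antilinear lift of $\iota$ to $\mathcal{M}$ of order 2.
Over $X^{\iota}$, the metric gives an invariant unit section of $\mathcal{M}$.
Extend it over $X$ and average, to obtain an invariant section that is non-zero near $X^{\iota}$.
The action is free elsewhere, so we can perturb this section invariantly to make it transverse to zero.
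Since $\iota$ preserves the orientation of $X$ and its lift reverses that of the fibers, the zero set is anti-invariant.
\end{proof}

The following is the key step of this paper.

\begin{prop}
\label{prop: crosscap}
Let $\Sigma$ be a connected anti-invariant surface that is either closed, or bounded by two circles exchanged by $\iota$ and equipped with an invariant normal framing.
Then surgery along suitable disjoint invariant circles in the interior of $\Sigma$ yields a manifold $X'$ containing an oriented embedded sphere, respectively disk, $S$ with the following properties:
\begin{itemize}
\item[(i)] $S$ is disjoint from $\iota S$, and $S\cup(-\iota S)$ coincides with $\Sigma$ outside arbitrarily thin neighborhoods of the circles.
\item[(ii)] The (relative) normal Euler number of $S$ is half that of $\Sigma$.
\item[(iii)] In the closed case, $[S]-\iota[S]$ corresponds to $[\Sigma]$ under the isometry of Lemma~\ref{lem: H- unchanged}.
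\end{itemize}
\end{prop}

\begin{proof}
The quotient $\Sigma/\iota$ is connected and non-orientable, and $\Sigma$ is its orientation cover.
So $\Sigma/\iota$ is obtained from a sphere, respectively a disk, by replacing finitely many disks with M\"obius bands.
The core of each band lifts to an invariant circle.

Along a core, the normal line in $\Sigma/\iota$ is a M\"obius bundle.
The ambient quotient is orientable, so the normal plane bundle of $\Sigma/\iota$ along the core is non-orientable, and hence is the sum of a trivial line bundle and a M\"obius bundle.
Taking these three lines as the $e_{1}$-, $e_{2}$- and $e_{3}$-axes, we identify a neighborhood of each circle equivariantly with $S^{1}\times D^{3}$ in such a way that $\Sigma$ meets it in $S^{1}\times[-1,1]e_{1}$.
Perform the surgeries, and replace each of these annuli with the two disks $D^{2}\times\{\pm e_{1}\}$.
These disks are disjoint and are exchanged by $\iota$.

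The complement of the M\"obius bands in $\Sigma/\iota$ is planar, so its preimage consists of two disjoint copies of it.
The new disks cap off all the new boundary circles of these two copies, which proves (i).

The normal framing $(e_{2},e_{3})$ of the annulus extends over $D^{2}\times\{\pm e_{1}\}$.
Hence the total normal Euler number is unchanged, and $S$ and $-\iota S$ contribute equally to it.
This proves (ii).

Finally, let $\delta\subset S^{2}$ be an arc from $e_{1}$ to $-e_{1}$.
Replacing each annulus $S^{1}\times[-1,1]e_{1}$ with $S^{1}\times\delta$ turns $\Sigma$ into a cycle in the exterior $C$.
This cycle is homologous to $\Sigma$ in $X$, and to $S-\iota S$ in $X'$ by means of the chains $D^{2}\times\delta$.
This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{theo: lattices}}
\label{section: proof lattices}

Proposition~\ref{prop: crosscap} allows us to blow down any summand $\lat{\pm2}$ of $H_{-}$, whatever its orthogonal complement may be.

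\begin{prop}
\label{prop: cancellation}
Let $\iota$ be an involution of a closed simply-connected 4-manifold $X$ with $X^{\iota}\neq\emptyset$, and suppose that $H_{-}(X)=L\oplus\lat{\pm2}$.
Then there is an involution of a closed simply-connected 4-manifold $X''$ with $H_{-}(X'')\cong L$, whose fixed-point set is the union of a copy of $X^{\iota}$ and an even number of isolated points.
\end{prop}

\begin{proof}
Let $v$ generate the summand $\lat{\pm2}$.
Then $v/2\in H_{-}(X)^{\ast}$, so that $v=x-\iota x$ for some $x$ by \eqref{eq: dual}.
By Lemma~\ref{lem: representation} and the remark preceding it, $v$ is represented by a closed connected anti-invariant surface.
Proposition~\ref{prop: crosscap} gives a simply-connected manifold $X'$ and a sphere $S\subset X'$, disjoint from $\iota S$, such that $[S]^{2}=\pm1$ and $[S]-\iota[S]$ corresponds to $v$.

Blow down $S$ and $\iota S$ equivariantly, and call the result $X''$.
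Then $H_{2}(X';\Z)$ is the equivariant orthogonal sum of $H_{2}(X'';\Z)$ and the span of $[S]$ and $\iota[S]$.
Hence $H_{-}(X'')$ is the orthogonal complement of $[S]-\iota[S]$ in $H_{-}(X')\cong H_{-}(X)$, which is $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: lattices}]
By Lemma~\ref{lem: standard form} and repeated use of Proposition~\ref{prop: cancellation}, it suffices to realize $N\oplus\lat{2}^{a'}\oplus\lat{-2}^{b'}$.
Attaching two copies of $\pm\CP^{2}$ along a free orbit adds $\lat{\pm2}$ to $H_{-}$, so it suffices to realize $N$.

If $N=0$, take $S^{4}$ with a linear involution having two fixed points.
In this case the final fixed-point set consists of an even number of points.

If $N\neq0$, start from $\CP^{2}$ with the involution $\diag(-1,-1,1)$.
This has $H_{-}=0$, and fixes a point and a line.
At points of the line, form equivariant connected sums with copies of $\CP^{2}$ with complex conjugation, or with copies of $S^{2}\times S^{2}$ with the product of two reflections.
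These add $\lat{1}$ and $U$ to $H_{-}$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: local coefficients}]
Given a unimodular lattice $E$, take $(X,\iota)$ from Theorem~\ref{theo: lattices} with $H_{-}(X)=E(2)$ and an even number of fixed points.
Let $X^{\circ}$ be the complement of invariant open balls about these points.
The boundary of $X^{\circ}/\iota$ consists of copies of $\RP^{3}$.
Glue them in pairs by orientation-reversing isometries to obtain a closed manifold $Y$.
The local system defined by $X^{\circ}\to X^{\circ}/\iota$ extends to a local system $l$ on $Y$.

Since $H_{\ast}(\RP^{3};l\otimes\Q)=0$, the group $H_{2}(Y;l)$ has the same rank as $H_{-}(X)$.
The natural map $p:H_{2}(X;\Z)=H_{2}(X^{\circ};\Z)\to H_{2}(Y;l)$ satisfies
\[
p(x)\cdot p(y)=x\cdot y-x\cdot\iota y=\tfrac{1}{2}(x-\iota x)\cdot(y-\iota y).
\]
As $(1-\iota)H_{2}(X;\Z)=E(2)$, the image of $p$ modulo torsion is a copy of $E$ of finite index.
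A unimodular sublattice of finite index in an integral lattice is the whole lattice.
\end{proof}

\section{Proof of Theorem~\ref{theo: main}}
\label{section: proof main}

We recall two classical facts about stabilization.

\begin{theo}
\label{theo: stable facts}
Let $Y,Y'$ be closed simply-connected 4-manifolds.
\begin{itemize}
\item[(i)] {\rm(Wall \cite{Wa64a,Wa64b})} For every isometry $\psi:H_{2}(Y;\Z)\to H_{2}(Y';\Z)$ and all large $l$, there is a diffeomorphism $Y_{l}\to Y'_{l}$ inducing $\psi\oplus\id$.
\item[(ii)] {\rm(Kreck \cite{Kr79}, Quinn \cite{Q86}; see also \cite{Ga22,GGHKP})} If orientation-preserving diffeomorphisms $f,g$ of $Y$ induce the same map on $H_{2}(Y;\Z)$, then $f\#\id$ and $g\#\id$ are smoothly isotopic on $Y_{l}$ for all large $l$.
\end{itemize}
\end{theo}

Note that the isotopy class of $f\#\id$ on $Y\#S^{2}\times S^{2}$ depends only on that of $f$.
Indeed, two choices differ at most by the Dehn twist along the neck, which is undone by rotating one factor of $S^{2}\times S^{2}$.

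\begin{proof}[Proof of Theorem~\ref{theo: main}]
Conditions (A) and (B) are unaffected by passing from $\varphi$ to $\varphi\oplus\id$.
Suppose that $\varphi\oplus\id$ is induced by an involution with an isolated fixed point and that (A) fails.
Then (B) holds by Proposition~\ref{prop: fixed set}~(iii) and (ii).

Conversely, suppose that (A) holds.
By Theorem~\ref{theo: lattices}, there is an involution with an isolated fixed point on a closed simply-connected 4-manifold $X'$ with $H_{-}(X')\cong H_{-}$.
By Lemma~\ref{lem: determined by H-}~(i), we have an equivariant isometry
\[
H\oplus U^{k}\cong H_{2}(X';\Z)\oplus\lat{1}^{a}\oplus\lat{-1}^{b},\qquad a,b\geq1.
\]
To realize the right-hand side, form equivariant connected sums of $X'$ with copies of $\pm\CP^{2}$ carrying the involution $\diag(-1,-1,1)$.
Take the first sum at isolated fixed points and the others at points of fixed surfaces.
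The resulting involution again has an isolated fixed point.

Suppose instead that (B) holds.
By \eqref{eq: dual} we have $H_{-}^{\ast}=\frac{1}{2}H_{-}$, so that $H_{-}=E(2)$ with $E$ unimodular.
By Theorem~\ref{theo: lattices} we can take $X'$ with $H_{-}(X')\cong H_{-}$ and with a finite non-empty fixed-point set.
It satisfies (B) by Proposition~\ref{prop: fixed set}~(ii).
Lemma~\ref{lem: determined by H-}~(ii) gives $H\oplus U^{k}\cong H_{2}(X';\Z)\oplus U^{l}$, and the right-hand side is realized by $l$ trivial stabilizations of $X'$.

In both cases we have a closed simply-connected 4-manifold $Y$, with an involution having an isolated fixed point, and an equivariant isometry $H_{2}(Y;\Z)\cong H_{2}(X_{k};\Z)$.
After further trivial stabilizations, and with a larger $k$, this isometry is induced by a diffeomorphism by Theorem~\ref{theo: stable facts}~(i).
Transporting the involution, we obtain an involution $\iota$ of $X_{k}$ that induces $\varphi\oplus\id$ and has an isolated fixed point.

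It remains to prove the ``moreover'' part.
The map $r\times r$ belongs to a circle action on $S^{2}\times S^{2}$ that fixes the point at which the connected sum is taken.
Running this action backwards, and damping it out on the other side of the neck, we see that a trivial stabilization of $\iota$ is isotopic to $\iota\#\id$.
By induction, $\iota\#\id$ is isotopic to an involution of $X_{k+l}$ for every $l$.
By Theorem~\ref{theo: stable facts}~(ii), it is isotopic to $f\#\id$ for all large $l$.
\end{proof}

\section{Proof of Theorem~\ref{theo: h-cobordism}}
\label{section: proof h-cobordism}

We now use Proposition~\ref{prop: crosscap} to produce embedded Whitney disks.
For Whitney framings and boundary twisting, we refer to \cite[Chapter~1]{FQ90}.

\begin{lem}
\label{lem: Whitney}
Let $\iota$ be an involution of a closed simply-connected 4-manifold $V$ with finite non-empty fixed-point set.
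Let $A_{1},\ldots,A_{n},B_{1},\ldots,B_{n}$ be oriented embedded spheres with trivial normal bundles, in general position together with their images under $\iota$.
Suppose that the $2n$ spheres $A_{i},\iota A_{i}$ are pairwise disjoint, that the $2n$ spheres $B_{j},\iota B_{j}$ are pairwise disjoint, and that
\[
A_{i}\cdot B_{j}=\delta_{ij},\qquad A_{i}\cdot\iota B_{j}=0.
\]
Let $p,q$ be intersection points, of opposite signs, of $A_{i}$ with one of the spheres $B_{j},\iota B_{j}$.
Then, after surgery along invariant circles disjoint from all the spheres, $p$ and $q$ are paired by a framed embedded Whitney disk $S$ that is disjoint from $\iota S$ and whose interior misses all the spheres.
\end{lem}

\begin{proof}
Choose a Whitney circle through $p$ and $q$ avoiding all other intersection points.
It is then disjoint from its image under $\iota$.
As $V\setminus V^{\iota}$ is simply-connected, the circle bounds an immersed Whitney disk $D$ there, which we put in general position in the quotient.
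Set $\Sigma=D\cup(-\iota D)$.
Let $\alpha_{m}$ and $\beta_{m}$ be the intersection numbers of the interior of $\Sigma$ with $A_{m}$ and $B_{m}$, and put
\[
s=e(\Sigma)+2\mu(\Sigma).
\]
Here $e$ is the normal Euler number relative to the Whitney framings, and $\mu$ is the signed count of double points.
Thus $s$ is the intersection number of $\Sigma$ with a push-off extending the Whitney framings.
It is even, since $e(\Sigma)=2e(D)$.

We first arrange that $\alpha_{m}=\beta_{m}=s=0$ for all $m$, performing every move together with its image under $\iota$.
Parallel copies of the spheres will always be pushed off, along the Whitney arcs, in the direction opposite to $\Sigma$.
Their intersection numbers with $\Sigma$ are then given by $\alpha_{m}$ and $\beta_{m}$.
Tubing $D$ into a parallel copy of $\pm B_{m}$ changes $\alpha_{m}$ by $\pm1$ and $s$ by $\pm4\beta_{m}$, and leaves the remaining numbers unchanged.
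The same holds with the roles of $A$ and $B$ exchanged.
So we can make all $\alpha_{m}$ and $\beta_{m}$ zero.
A boundary twist of $D$ about $A_{i}$ changes $s$ by $2$ in either direction, as we choose, and changes $\alpha_{i}$ by $\pm1$.
Tubing into a copy of $\mp B_{i}$ restores $\alpha_{i}=0$ without changing $s$, since $\beta_{i}=0$.
Repeating this, we reach $s=0$.

Next we trade the remaining intersections for genus.
The double points of $\Sigma$ occur in pairs exchanged by $\iota$, and we remove them by oriented smoothing.
We pair off the points at which the interior of $\Sigma$ meets $A_{m}$ into pairs of opposite signs.
We remove these by attaching tubes along disjoint arcs in $A_{m}$ that avoid the Whitney arcs and the other spheres, and we do likewise for $B_{m}$.
Doing all this equivariantly, and adding tubes to make the result connected, we obtain an embedded connected anti-invariant surface.
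It has the same boundary as $\Sigma$, and its interior misses all the spheres.
These operations preserve $s$, so its relative normal Euler number is zero.
Proposition~\ref{prop: crosscap} now gives the required disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: h-cobordism}]
Remove an invariant tubular neighborhood of the fixed arcs from the $h$-cobordism.
What remains is simply-connected by general position, and is a homology cobordism by excision.
Its quotient is thus an $h$-cobordism with fundamental group $\Z/2$, which is a product along the boundary.
The Whitehead group of $\Z/2$ vanishes.
Hence this $h$-cobordism has a decomposition into 2-handles and 3-handles whose intersection matrix over $\Z[\Z/2]$ is the identity \cite[Chapter~7]{FQ90}.

Lift the middle level to the double cover and fill in the fixed points.
We obtain a manifold $V$ with spheres $A_{i},B_{j}$ as in Lemma~\ref{lem: Whitney}.
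Equivariant surgery on the spheres $B_{j},\iota B_{j}$ gives $(Y,\iota)$, and equivariant surgery on the spheres $A_{i},\iota A_{i}$ gives $(Y',\iota')$.

Surgery on $V$ along an invariant circle disjoint from these spheres changes each of $Y$ and $Y'$ by surgery along an invariant circle.
By Lemma~\ref{lem: surgery is stabilization}, this is a trivial stabilization of each.
After such surgeries, Lemma~\ref{lem: Whitney} allows us to remove any pair of intersection points of opposite signs, together with its image, by an equivariant isotopy.
By induction we arrange that $A_{i}$ meets $B_{i}$ in one point, that $\iota A_{i}$ meets $\iota B_{i}$ in one point, and that there are no other intersections.
Then the handles cancel equivariantly, and so the stabilizations of $(Y,\iota)$ and $(Y',\iota')$ are equivariantly diffeomorphic.
\end{proof}

\section{Additional remarks}
\label{section: remarks}

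\subsection{The number of stabilizations}

The construction is explicit, and in the first non-trivial case it is optimal.

\begin{ex}
\label{ex: K3}
Start with a linear involution of $S^{4}$ with two fixed points, and attach two copies of $\CP^{2}\#8(-\CP^{2})$ along a free orbit.
One copy contains a torus $F$ of square 1, the proper transform of a cubic through the eight blown-up points.
Join $F\cup(-\iota F)$ by a pair of tubes to the equator of a small invariant 3-sphere about a fixed point.
The result is an anti-invariant surface with quotient $T^{2}\#\RP^{2}\cong3\RP^{2}$.
After three surgeries and two blow-downs, as in Proposition~\ref{prop: cancellation}, we obtain an involution with eight fixed points and $H_{-}=(-E_{8})(2)$.
The manifold has $b_{2}=18+6-2=22$ and signature $-16$.
Its form is even, since $x^{2}=x\cdot\iota x+\frac{1}{2}(x-\iota x)^{2}$.
Thus it is a homotopy $K3$ surface.
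\end{ex}

More generally, let $E$ be an even negative-definite unimodular lattice of rank $8n>0$.
The same computation shows that an involution with a finite non-empty fixed-point set and $H_{-}=E(2)$ lives on a spin manifold of signature $-16n$.
Furuta's inequality \cite{Fu01} then forces $b_{+}\geq2n+1$, and all of $b_{+}$ lies in $H_{+}$.
So, in this case of Theorem~\ref{theo: lattices}, the invariant lattice must acquire a positive part that grows with $E$.

\subsection{The remaining case}
\label{subsection: remaining}

Suppose that $H_{+}$ is even and (B) fails.
By Theorem~\ref{theo: main}, an involution inducing $\varphi\oplus\id$ has no isolated fixed points.
Our surgery is then unavailable, since it creates such points.
Both outcomes occur in this case.
The exchange of the factors of $S^{2}\times S^{2}$ is an involution of this kind, while a Dehn twist on $K3$ is never stably realizable \cite{Ko24}.
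We do not know a complete criterion.
For spin manifolds, the first question is how far the 10/8-type inequality of \cite{Ka22,Ko24} is from being sharp, which is an analogue of the 11/8-conjecture.

\subsection{Other orders}

Proposition~\ref{prop: crosscap} is special to order 2, since it depends on trading a handle for two crosscaps.
We do not know whether Theorem~\ref{theo: lattices} has an analogue for diffeomorphisms of odd prime order.
For a weaker, homotopy coherent version of the realization problem, see \cite{KPT26,LS26}.

\begin{thebibliography}{99}

\bibitem{AB23}
M.~Arabadji and R.~\.{I}.~Baykur, \emph{Nielsen realization in dimension four and projective twists}, arXiv:2304.10399.

\bibitem{AB68}
M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes.~II}, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{Ba23}
D.~Baraglia, \emph{On the mapping class groups of simply-connected smooth 4-manifolds}, arXiv:2310.18819.

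\bibitem{BK23}
D.~Baraglia and H.~Konno, \emph{A note on the Nielsen realization problem for K3 surfaces}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem{Du77}
A.~H.~Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. \textbf{25} (1977), 133--164.

\bibitem{Ed89}
A.~L.~Edmonds, \emph{Aspects of group actions on four-manifolds}, Topology Appl. \textbf{31} (1989),109--124.

\bibitem{EE92}
A.~L.~Edmonds and J.~H.~Ewing, \emph{Realizing forms and fixed point data in dimension four}, Amer. J. Math. \textbf{114} (1992), 1103--1126.

\bibitem{FL24}
B.~Farb and E.~Looijenga, \emph{The Nielsen realization problem for K3 surfaces}, J. Differential Geom. \textbf{127} (2024).

\bibitem{FQ90}
M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Fr12}
K.~A.~Fr\o yshov, \emph{4-manifolds and intersection forms with local coefficients}, J. Differential Geom. \textbf{91} (2012), 233--259.

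\bibitem{Fu01}
M.~Furuta, \emph{Monopole equation and the 11/8-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{Ga22}
D.~Gabai, \emph{3-spheres in the 4-sphere and other pseudo-isotopy implications}, arXiv:2212.02004.

\bibitem{GGHKP}
D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{HZ74}
F.~Hirzebruch and D.~Zagier, \emph{The Atiyah--Singer theorem and elementary number theory}, Publish or Perish, 1974.

\bibitem{KPT26}
S.~Kang, J.~Park and M.~Taniguchi, \emph{Non-kinetic homotopy coherent actions on four-manifolds}, arXiv:2607.24548.

\bibitem{Ka22}
Y.~Kato, \emph{Nonsmoothable actions of $\Z_{2}\times\Z_{2}$ on spin four-manifolds}, Topology Appl. \textbf{307} (2022).

\bibitem{Ker83}
S.~P.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

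\bibitem{Ko24}
H.~Konno, \emph{Dehn twists and the Nielsen realization problem for spin 4-manifolds}, Algebr. Geom. Topol. \textbf{24} (2024), 1739--1753.

\bibitem{KMT24}
H.~Konno, J.~Miyazawa and M.~Taniguchi, \emph{Involutions, links, and Floer cohomologies}, J. Topol. \textbf{17} (2024).

\bibitem{Kr79}
M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes in Math. \textbf{763}, Springer, 1979, 643--663.

\bibitem{Lee23}
S.~E.~B.~Lee, \emph{Isotopy classes of involutions of del Pezzo surfaces}, Adv. Math. \textbf{426} (2023).

\bibitem{LLR25}
S.~E.~B.~Lee, T.~Lewis and S.~Raman, \emph{Cyclic Nielsen realization for del Pezzo surfaces}, arXiv:2504.17235.

\bibitem{LS26}
Y.~Lin and Y.~Sha, \emph{On the homotopy coherent Nielsen realization problem for K3-type 4-manifolds}, arXiv:2606.24482.

\bibitem{Na13}
N.~Nakamura, \emph{$\mathrm{Pin}^{-}(2)$-monopole equations and intersection forms with local coefficients of four-manifolds}, Math. Ann. \textbf{357} (2013), 915--939.

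\bibitem{Ni79}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{Pe26}
E.~Pesikoff, \emph{Homological Nielsen realization for the manifolds $\#_{n}\CP^{2}$}, arXiv:2605.27537.

\bibitem{Q86}
F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem{Wa64a}
C.~T.~C.~Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem{Wa64b}
C.~T.~C.~Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem{Wa72}
C.~T.~C.~Wall, \emph{Quadratic forms on finite groups.~II}, Bull. London Math. Soc. \textbf{4} (1972), 156--160.

\end{thebibliography}

\end{document}
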